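# Testing Neyman's null hypothesis in row–column experiments: a randomization test valid for every orthogonal layout

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomization tests of equal average treatment effects are studied for experiments in which every treatment occupies a fixed proportion of each row and each column of a large array. The treatment means are shown to behave asymptotically like a bilinear form in Gaussian variables, and a necessary and sufficient condition on the layout is given for the usual chi-squared approximation. Without this condition, studentization does not protect the Fisher randomization test: for replicated Latin squares, its type I error at nominal level 0.05 can approach 0.205. A prepivoted statistic is proposed. For every orthogonal layout, the resulting test is exact under Fisher's null hypothesis and asymptotically valid under Neyman's null hypothesis, and it is asymptotically exact in the absence of three-factor interaction.

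**Keywords:** Additivity; Frequency square; Latin square; Neyman–Fisher controversy; Prepivoting; Weak null hypothesis.

## 1. Introduction

Latin squares and their replicated versions are the standard designs for removing two sources of variation at once, such as rows and columns in a field, or sites and periods in a trial. Fisher (1935) justified their analysis by randomization, under the hypothesis that treatment affects no unit. Neyman (1935) objected that the analysis can mislead when the hypothesis concerns only average effects. Later work on this dispute has concentrated on moments of the sums of squares (Welch, 1937; Wilk & Kempthorne, 1957). Sabbaghi & Rubin (2014) corrected Neyman's calculations and showed that expected mean squares do not determine the type I error of the $F$ test. To our knowledge, no test of Neyman's hypothesis has been proved valid for these designs while retaining the precision gained by blocking in both directions.

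For simpler designs the remedy is studentization (Janssen, 1997; Chung & Romano, 2013). In completely randomized experiments, Ding & Dasgupta (2018) showed that a Fisher randomization test using a variance-weighted statistic is asymptotically conservative under Neyman's hypothesis. Wu & Ding (2021) and Cohen & Fogarty (2022) extended this to other hypotheses and designs. Related results cover two-sided markets with separately assigned sides (Liu et al., 2025) and switchback experiments with independently randomized blocks (Liu & Zhong, 2026). These asymptotic arguments rest on normal limits. Sudijono et al. (2026) obtained finite-sample results for binary outcomes.

We solve the problem for large row–column experiments with a fixed number of treatments. We find that the treatment means need not be asymptotically normal, and that the randomization test can then fail even after studentization. We identify exactly the layouts for which the chi-squared approximation always holds. We then construct one test that is valid for all orthogonal layouts and allows arbitrary interactions of treatment with rows, columns and individual units.

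## 2. Row–column experiment with $J$ treatments

Consider $N=mn$ units arranged in $m$ rows and $n$ columns. Unit $(i,j)$ has potential outcome $Y_{ij}(k)$ under treatment $k=1,\ldots,J$, where $J\ge2$. Write
$$
Y_{ij}(k)=\bar Y(k)+a_i(k)+b_j(k)+e_{ij}(k),
$$
where $a(k)$, $b(k)$, and every row and column of $e(k)$ sum to zero. Define
$$
S(k,l)=\frac{1}{(m-1)(n-1)}\sum_{i,j}e_{ij}(k)e_{ij}(l),\qquad S^2(k)=S(k,k).
$$
We say that there is *no three-factor interaction* if $e(1)=\cdots=e(J)$. This permits row-by-treatment and column-by-treatment interactions, so it is much weaker than additivity of the treatment effects.

A layout is an $m\times n$ array of treatment labels. Let $D_{rc}(k)$ indicate that position $(r,c)$ carries label $k$. We assume throughout that the layout is *orthogonal*: label $k$ fills a proportion $p_k$ of every row and every column. Examples include frequency squares (Hedayat & Seiden, 1970) and arrays tiled by Latin squares. Put $N_k=Np_k$ and $\Delta_{rc}(k)=D_{rc}(k)-p_k$.

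The experimenter draws independent uniform permutations $\pi$ of the rows and $\sigma$ of the columns. The treatment indicators, observed outcomes and treatment means are
$$
W_{ij}(k)=D_{\pi(i)\sigma(j)}(k),\qquad Y^{\rm obs}_{ij}=\sum_kW_{ij}(k)Y_{ij}(k),\qquad \hat Y(k)=\frac1{N_k}\sum_{i,j}W_{ij}(k)Y^{\rm obs}_{ij}.
$$
The potential outcomes are fixed. Asymptotic statements refer to sequences of layouts and populations satisfying the following condition.

**Condition 1.** The number $J$ is fixed and $m,n\to\infty$. There are a constant $\kappa>0$ and numbers $\theta_i,\theta'_j$, the latter possibly depending on $N$, such that for all $k$,
$$
p_k\ge\kappa,\qquad S^2(k)\ge\kappa,\qquad N^{-1}\sum_{i,j}\{Y_{ij}(k)-\theta_i-\theta_j'\}^4\le\kappa^{-1}.
$$

Neither the ratio $m/n$ nor the row and column effects common to all treatments are restricted.

## 3. The Fisher randomization test and two test statistics

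The two null hypotheses are
$$
H_{\rm F}:\ Y_{ij}(1)=\cdots=Y_{ij}(J)\ \text{ for all } i,j,\qquad\qquad H_{\rm N}:\ \bar Y(1)=\cdots=\bar Y(J).
$$
Given a statistic, the Fisher randomization test holds $Y^{\rm obs}$ fixed and recomputes the statistic under fresh permutations of rows and columns. Its $p$-value is the probability of obtaining at least the observed value. Under $H_{\rm F}$, this $p$-value is at most $\alpha$ with probability at most $\alpha$, whatever the statistic.

The classical choice is the $F$ statistic for treatments in the additive analysis of variance. Because the layout is orthogonal, the randomization test using $F$ is the same as that using $\sum_kN_k\{\hat Y(k)-\bar Y^{\rm obs}\}^2$, where $\bar Y^{\rm obs}$ is the grand mean.

To define a studentized statistic, regress the outcomes on row and column indicators separately within each treatment group. Let $\hat e_{ij}$ be the least squares residuals, and put
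$$
s^2(k)=N_k^{-1}\sum_{i,j}W_{ij}(k)\hat e_{ij}^2,\qquad \hat w_k=p_k/s^2(k),\qquad \hat q(z)=\min_{\mu}\sum_k\hat w_k(z_k-\mu)^2 .
$$
The statistic
$$
X^2=\hat q(N^{1/2}\hat Y)
$$
is the row–column counterpart of that used by Ding & Dasgupta (2018). If some $s^2(k)$ vanishes, we set $\hat q=0$.

## 4. Sampling properties under Neyman's null hypothesis

The first two moments of the treatment means depend on the layout only through the replication numbers. Let $\delta_{kl}$ denote the Kronecker delta.

**Theorem 1.** *For every orthogonal layout, $E\{\hat Y(k)\}=\bar Y(k)$ and*
$$
\operatorname{cov}\{\hat Y(k),\hat Y(l)\}=\left(\frac{\delta_{kl}}{N_k}-\frac1N\right)S(k,l).
$$

This is the covariance of a completely randomized experiment, with $e(k)$ in place of the potential outcomes. The analogy does not extend to the limiting distribution. Write $A_N\approx A'_N$ if $E\{h(A_N)\}-E\{h(A_N')\}\to0$ for every bounded Lipschitz function $h$.

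**Theorem 2.** *Under Condition 1, $N^{1/2}(\hat Y-\bar Y)\approx L$, where*
$$
L_k=\frac1{Np_k}\sum_{i,j,r,c}e_{ij}(k)\Delta_{rc}(k)H_{ir}G_{jc}\qquad(k=1,\ldots,J), \tag{1}
$$
*and the $H_{ir}$ and $G_{jc}$ are independent standard normal variables.*

Given $G$, the vector $L$ is normal, but its conditional covariance can remain random in the limit. The feature of the layout that governs this is
$$
\rho=N^{-2}\sum_k\|\Delta(k)^{\rm T}\Delta(k)\|^2=\sum_k\frac1{n^2}\sum_{c,c'}\Big\{\frac1m\sum_rD_{rc}(k)D_{rc'}(k)-p_k^2\Big\}^2,
$$
where $\|\cdot\|$ is the Frobenius norm. It measures how unevenly pairs of columns share a treatment, and it is unchanged when rows and columns are interchanged.

**Theorem 3.** *Consider a sequence of layouts as in Condition 1.*

*(i) Suppose $\rho\to0$ and Condition 1 holds. Under $H_{\rm F}$, $X^2$ converges in distribution to $\chi^2_{J-1}$. Under $H_{\rm N}$,*
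$$
\limsup\operatorname{pr}(X^2\ge x)\le\operatorname{pr}(\chi^2_{J-1}\ge x)\qquad(x>0),
$$
*and the randomization test using $X^2$ has asymptotic type I error at most its nominal level.*

*(ii) If $\rho$ does not tend to zero, there are potential outcomes satisfying $H_{\rm F}$ and Condition 1 for which $X^2$ does not converge in distribution to $\chi^2_{J-1}$.*

**Remark 1.** Suppose the array is tiled by $J\times J$ Latin squares whose labels are permuted independently. For two columns in different tiles, the expression in braces is an average of $m/J$ independent, bounded, mean-zero terms. Hence $E(\rho)=O(m^{-1}+n^{-1})$. If instead every tile carries the same square, as in the cyclic layout $r+c \bmod J$, then $\Delta(k)$ has $J-1$ nonzero singular values, all equal to $N^{1/2}/J$. In that case $\rho=(J-1)/J^3$, however large the experiment.

Failure of the chi-squared approximation does not by itself invalidate a randomization test. The next result shows that the test can nevertheless fail.

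Let $J=4^h$, and identify the treatments with the group $\{0,1\}^{2h}$ under addition modulo 2. Label the rows and the columns of the layout by group elements, using each element equally often, and place at $(r,c)$ the sum of the two labels. This is a replicated Latin square. Take vectors $u$ and $v$ with entries $\pm1$ summing to zero, and set
$$
Y_{ij}(k)=f(k)u_iv_j,\qquad f(k)=(-1)^{k_1k_2+\cdots+k_{2h-1}k_{2h}}. \tag{2}
$$
Then $H_{\rm N}$ holds. The treatments have equal replication and equal variances, and all $a_i(k)$ and $b_j(k)$ vanish.

**Theorem 4.** *For the population (2), the rejection probabilities of the level-$\alpha$ randomization tests using $F$ and $X^2$ have a common limit $\alpha_J$ as $m,n\to\infty$. As $J\to\infty$,*
$$
\alpha_J\to1-\Phi(z_{1-\alpha}/2),
$$
*where $\Phi$ is the standard normal distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$. This limit is $0.205$ for $\alpha=0.05$ and $0.122$ for $\alpha=0.01$.*

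## 5. A test statistic that controls type I error for every layout

A valid reference distribution must account for the random covariance in (1), which involves potential outcomes that are never observed together. Let $\xi_1,\ldots,\xi_m,\eta_1,\ldots,\eta_n$ be independent standard normal variables, independent of the assignment, and define
$$
Z^*_k=\frac{N^{1/2}}{N_k}\sum_{i,j}\xi_i\eta_jW_{ij}(k)\hat e_{ij},\qquad X_*^2=\hat q(Z^*).
$$
Write $\operatorname{pr}^*$ and $E^*$ for probability and expectation over the multipliers. We propose the statistic
$$
B=\operatorname{pr}^*(X_*^2<X^2),
$$
and denote by $P_B$ the $p$-value of the Fisher randomization test using $B$. The residuals are recomputed for every reassignment.

Both ingredients have precedents. Menzel (2021) used products of row and column multipliers to bootstrap two-way clustered samples, whose limits can also be non-normal. Transforming a statistic by its estimated distribution is the prepivoting of Beran (1988), applied to permutation and randomization tests by Chung & Romano (2016) and Cohen & Fogarty (2022). The new point is that, under row–column randomization, the multipliers reproduce the unknown law (1) up to an additional positive semidefinite covariance.

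**Theorem 5.** *Let $0<\alpha<1$. Under $H_{\rm F}$, $\operatorname{pr}(P_B\le\alpha)\le\alpha$ for all $m$ and $n$. Under Condition 1, for every sequence of orthogonal layouts, $P_B-(1-B)\to0$ in probability and the following hold.*

*(i) Under $H_{\rm N}$, $\limsup\operatorname{pr}(P_B\le\alpha)\le\alpha$.*

*(ii) Suppose there is no three-factor interaction, and let $T_N$ be the survival function of $\hat q\{N^{1/2}(\hat Y-\bar Y)\}$. Then $P_B-T_N(X^2)\to0$ in probability. Under $H_{\rm N}$, $\operatorname{pr}(P_B\le\alpha)\to\alpha$.*

*(iii) If $N\max_{k,l}\{\bar Y(k)-\bar Y(l)\}^2\to\infty$, then $\operatorname{pr}(P_B\le\alpha)\to1$.*

By (ii), in the absence of three-factor interaction the test matches an oracle that knows the true null distribution of $X^2$. By (iii), it detects differences just above order $(mn)^{-1/2}$ even when treatment interacts strongly with rows and columns. A standard error computed from the variation of treatment contrasts between rows would then be of order $m^{-1/2}$.

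The same argument gives simultaneous confidence intervals. Let $\hat d_{kl}^{\,2}=\hat w_k^{-1}+\hat w_l^{-1}$, and let $c^*$ be the $1-\alpha$ quantile of $\max_{k<l}|Z_k^*-Z_l^*|/\hat d_{kl}$ under $\operatorname{pr}^*$.

**Corollary 1.** *Under Condition 1, the intervals $\hat Y(k)-\hat Y(l)\pm N^{-1/2}c^*\hat d_{kl}$ cover all differences $\bar Y(k)-\bar Y(l)$ with asymptotic probability at least $1-\alpha$.*

## 6. Discussion

Theorems 3 and 4 separate layouts that have identical expected mean squares. When the layout can be chosen, independent relabelling of the tiles makes $\rho$ small, and the simple statistic $X^2$ then suffices. When the layout is periodic, or otherwise has large $\rho$, we recommend $B$. Since $P_B$ and $1-B$ agree asymptotically, the reassignments are needed only for finite-sample exactness under $H_{\rm F}$.

The guarantee under $H_{\rm N}$ is asymptotic and requires both dimensions to grow with $J$ fixed. It therefore does not cover a single small Latin square, the setting of the original exchange between Neyman and Fisher. We have also assumed orthogonality and the absence of interference or carry-over between units.

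---

# Supplementary Material

## S1. Proofs

Throughout, $C$ denotes a constant that does not depend on $m$ or $n$. Double centring annihilates $\theta_i+\theta'_j$ and increases the $\ell_4$ norm by a factor of at most four. Condition 1 therefore gives
$$
N^{-1}\sum_{i,j}e_{ij}(k)^4\le C. \tag{S1}
$$

We begin with two lemmas on random permutations.

**Lemma S1.** *Let $e$ and $e'$ be $m\times n$ arrays with zero row and column sums. The permuted entries $e_{\pi^{-1}(r)\sigma^{-1}(c)}$ have mean zero, and*
$$
E\{e_{\pi^{-1}(r)\sigma^{-1}(c)}\,e'_{\pi^{-1}(r')\sigma^{-1}(c')}\}=\frac{\sum_{i,j}e_{ij}e'_{ij}}{(m-1)(n-1)}\Big(\delta_{rr'}-\frac1m\Big)\Big(\delta_{cc'}-\frac1n\Big).
$$

*Proof.* The expectation depends only on whether $r=r'$ and whether $c=c'$. It equals $N^{-1}\sum e_{ij}e'_{ij}$ when both equalities hold, and it sums to zero over $r'$ and over $c'$. These facts determine it. $\square$

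**Lemma S2** (Hoeffding, 1951; Bolthausen, 1984). *Let $A$ be a $\nu\times\nu$ array, $\tau$ a uniform permutation, and $R=\sum_iA_{i\tau(i)}$. Then $v=\operatorname{var}(R)\le\|A\|^2/(\nu-1)$. If $A$ has zero row and column sums, equality holds, and for $v>0$,*
$$
\sup_x|\operatorname{pr}(R\le xv^{1/2})-\Phi(x)|\le Cv^{-3/2}\nu^{-1}\sum_{i,r}|A_{ir}|^3 .
$$

In the centred case, if $v$ is bounded and $\nu^{-1}\sum|A_{ir}|^3\to0$, it follows that $E(e^{{\rm i}R})-e^{-v/2}\to0$. To see this, pass to a subsequence on which $v$ converges; the case of limit zero is immediate.

*Proof of Theorem 1.* By orthogonality of the layout,
$$
\hat Y(k)-\bar Y(k)=N_k^{-1}\sum_{i,j}e_{ij}(k)\Delta_{\pi(i)\sigma(j)}(k). \tag{S2}
$$
The array $\Delta(k)$ has zero row and column sums, and $\sum_{r,c}\Delta_{rc}(k)\Delta_{rc}(l)=N(p_k\delta_{kl}-p_kp_l)$. Now apply Lemma S1. $\square$

To prove Theorem 2, we compare three random quadratic forms. For $n\times n$ matrices $\omega$, $M$ and $K$, put
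$$
Q(\omega;M,K)=\sum_{j,c,j',c'}\omega_{jc}\omega_{j'c'}M_{jj'}K_{cc'},\qquad |M|=\|M\|/n.
$$
The three choices of $\omega$ are
$$
\omega^\sigma_{jc}=n^{-1/2}1\{\sigma(j)=c\},\qquad \omega^*_{jc}=\eta_j\omega^\sigma_{jc},\qquad \omega^G_{jc}=n^{-1}G_{jc}.
$$

**Lemma S3.** *Suppose $M$ and $K$ have zero row and column sums, and $|M|$, $|K|$, $n^{-1}\sum_jM_{jj}^2$ and $n^{-1}\sum_cK_{cc}^2$ are bounded. For each of the three choices of $\omega$ and all $n\ge4$,*
$$
E\{Q(\omega;M,K)-n^{-2}\operatorname{tr}M\operatorname{tr}K\}^2\le C(|M|^2|K|^2+n^{-1}).
$$

*Proof.* For a standard normal vector $g$ and a square matrix $A$, the form $g^{\rm T}Ag$ has mean $\operatorname{tr}A$ and variance at most $2\|A\|^2$. Taking $A=n^{-2}M\otimes K$ settles the case $\omega^G$.

For $\omega^*$, the mean given $\sigma$ is $n^{-1}\sum_jM_{jj}K_{\sigma(j)\sigma(j)}$. This has expectation $n^{-2}\operatorname{tr}M\operatorname{tr}K$, and variance $O(n^{-1})$ by Lemma S2. The variance given $\sigma$ is at most $2n^{-2}\sum_{j,j'}M_{jj'}^2K^2_{\sigma(j)\sigma(j')}$. Separating $j=j'$ from $j\ne j'$ bounds its expectation by $4|M|^2|K|^2+C/n$.

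For $\omega^\sigma$, write $\phi(\sigma)=nQ=\sum_{j,j'}M_{jj'}K_{\sigma(j)\sigma(j')}$. The zero sums give $E(\phi)=\operatorname{tr}M\operatorname{tr}K/(n-1)$, so the mean of $Q$ is within $C/n$ of the stated centre. The random transposition walk has spectral gap $2/(n-1)$ (Diaconis & Shahshahani, 1981). Thus, for a uniform transposition $\tau=(j\ j')$,
$$
\operatorname{var}(\phi)\le\tfrac14(n-1)E\{\phi(\sigma)-\phi(\sigma\tau)\}^2. \tag{S3}
$$
Condition on $j$, $j'$, $c=\sigma(j)$ and $c'=\sigma(j')$. The difference in (S3) equals
$$
\begin{aligned}
&\sum_{h\ne j,j'}(M_{jh}-M_{j'h})(K_{c\sigma(h)}-K_{c'\sigma(h)})+\sum_{h\ne j,j'}(M_{hj}-M_{hj'})(K_{\sigma(h)c}-K_{\sigma(h)c'})\\
&\quad+(M_{jj}-M_{j'j'})(K_{cc}-K_{c'c'})+(M_{jj'}-M_{j'j})(K_{cc'}-K_{c'c}).
\end{aligned}
$$
Let $\gamma_M=M_{jj}^2+M_{j'j'}^2+M_{jj'}^2+M_{j'j}^2$, and define $\gamma_K$ similarly from $c$ and $c'$. The squares of the last two terms are at most $C\gamma_M\gamma_K$. So are the squared conditional means of the two sums, because $M$ and $K$ have zero row and column sums. By Lemma S2, the first sum has conditional variance at most
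$$
(n-3)^{-1}\sum_h(M_{jh}-M_{j'h})^2\sum_h(K_{ch}-K_{c'h})^2,
$$
and the second obeys the transposed bound. The pairs $(j,j')$ and $(c,c')$ are independent and uniform, and $E(\gamma_M)$ and $E(\gamma_K)$ are bounded. Averaging gives
$$
E\{\phi(\sigma)-\phi(\sigma\tau)\}^2\le C(n|M|^2|K|^2+1),
$$
and (S3) completes the proof. $\square$

Now define
$$
M^{kl}_{jj'}=\frac1m\sum_ie_{ij}(k)e_{ij'}(l),\qquad K^{kl}_{cc'}=\frac1{mp_kp_l}\sum_r\Delta_{rc}(k)\Delta_{rc'}(l).
$$
Let $V(\omega)$ be the $J\times J$ matrix with entries $Q(\omega;M^{kl},K^{kl})$. It is a Gram matrix, and hence positive semidefinite.

**Lemma S4.** *Under Condition 1, $V(\omega^\sigma)\approx V(\omega^G)$. Moreover, for every bounded Lipschitz $h$,*
$$
E^*[h\{V(\omega^*)\}]-E[h\{V(\omega^G)\}]\to0\quad\text{in probability}.
$$

*Proof.* Let $x_j,y_c\in\mathbb R^{mJ}$ have entries $m^{-1/2}e_{ij}(k)$ and $m^{-1/2}\Delta_{rc}(k)/p_k$, respectively. Then $\sum_jx_j=\sum_cy_c=0$ and $\|y_c\|\le C$, while $n^{-1}\sum_j\|x_j\|^4\le C$ by (S1). For a matrix $E^{kl}$ of operator norm one,
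$$
M^{kl}_{jj'}=x_j^{\rm T}E^{kl}x_{j'},\qquad K^{kl}_{cc'}=y_c^{\rm T}E^{kl}y_{c'}.
$$

Let $\Sigma_x=n^{-1}\sum_jx_jx_j^{\rm T}$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $\varphi_a$. Define $\Sigma_y$, $\lambda'_b$ and $\varphi'_b$ in the same way. Fix an integer $d$, and project $x_j$ and $y_c$ onto the first $d$ eigenvectors. Denote the resulting quantities by a tilde.

*The remainder.* Since $\lambda_{d+1}\le\operatorname{tr}(\Sigma_x)/d$,
$$
n^{-2}\sum_{j,j'}\{x_j^{\rm T}E^{kl}(x_{j'}-\tilde x_{j'})\}^2\le\lambda_{d+1}\operatorname{tr}\Sigma_x\le C/d .
$$
The term $(x_j-\tilde x_j)^{\rm T}E^{kl}\tilde x_{j'}$ obeys the same bound. Hence $|M^{kl}-\tilde M^{kl}|^2\le C/d$, and likewise $|K^{kl}-\tilde K^{kl}|^2\le C/d$. Apply Lemma S3 to the pairs $(M^{kl}-\tilde M^{kl},K^{kl})$ and $(\tilde M^{kl},K^{kl}-\tilde K^{kl})$. For all three choices of $\omega$ we obtain
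$$
E\|V(\omega)-\tilde V(\omega)-\Gamma\|^2\le C(d^{-1}+n^{-1}), \tag{S4}
$$
with the same bounded nonrandom matrix $\Gamma$, and with $C$ free of $d$.

*The leading part.* The matrix $\tilde V(\omega)$ is a quadratic function, with bounded coefficients, of the $d^2$ variables
$$
\Xi_{ab}(\omega)=\sum_{j,c}\omega_{jc}(\varphi_a^{\rm T}x_j)(\varphi_b'^{\rm T}y_c)\qquad(a,b\le d).
$$
The vector $\Xi(\omega^G)$ is normal with mean zero and covariance $\Lambda=\operatorname{diag}(\lambda_a\lambda'_b)$.

A fixed linear combination of the entries of $\Xi(\omega^\sigma)$ is a centred statistic of the form in Lemma S2, with $n^{-1}\sum|A_{jc}|^3=O(n^{-1/2})$. The covariance of $\Xi(\omega^\sigma)$ is $n\Lambda/(n-1)$. Therefore $\Xi(\omega^\sigma)\approx\Xi(\omega^G)$.

Given $\sigma$, the vector $\Xi(\omega^*)$ is normal with mean zero and covariances
$$
n^{-1}\sum_j(\varphi_a^{\rm T}x_j)(\varphi_{a'}^{\rm T}x_j)(\varphi_b'^{\rm T}y_{\sigma(j)})(\varphi_{b'}'^{\rm T}y_{\sigma(j)}).
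$$
These have expectation $\Lambda$, and variances $O(n^{-1})$ by Lemma S2.

On any subsequence along which $\Lambda$, $\Gamma$ and the coefficients converge, both conclusions therefore hold for $\tilde V+\Gamma$. Use (S4) and let $d\to\infty$. $\square$

*Proof of Theorem 2.* Fix $t\in\mathbb R^J$ and condition on $\sigma$. By (S2), $N^{1/2}t^{\rm T}(\hat Y-\bar Y)=\sum_iA_{i\pi(i)}$, where
$$
A_{ir}=N^{-1/2}\sum_k\frac{t_k}{p_k}\sum_je_{ij}(k)\Delta_{r\sigma(j)}(k).
$$
This array has zero row and column sums. The conditional variance is $m(m-1)^{-1}t^{\rm T}V(\omega^\sigma)t$, which is bounded in probability.

Over the distribution of $\sigma$, the inner sum defining $A_{ir}$ is the total of a simple random sample of size $np_k$ from the mean-zero population $\{e_{ij}(k):j\le n\}$. Its fourth moment is at most that under sampling with replacement (Hoeffding, 1963, Theorem 4), and hence at most $4n\sum_je_{ij}(k)^4$. By (S1),
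$$
m^{-2}\sum_{i,r}E(A_{ir}^4)\le Cm^{-2},\qquad m^{-1}\sum_{i,r}E|A_{ir}|^3\le Cm^{-1/2}.
$$
Lemmas S2 and S4 now give
$$
E\exp\{{\rm i}N^{1/2}t^{\rm T}(\hat Y-\bar Y)\}-E\exp\{-t^{\rm T}V(\omega^G)t/2\}\to0 .
$$
Given $G$, the vector $L$ is normal with mean zero and covariance $V(\omega^G)$, so the second term is its characteristic function. Both sequences are tight, and the theorem follows. $\square$

The next two lemmas deal with the residuals and with the randomization distribution.

**Lemma S5.** *Under Condition 1,*
$$
N^{-1}\sum_{i,j}W_{ij}(k)\{\hat e_{ij}-e_{ij}(k)\}^2\to0,\qquad s^2(k)-S^2(k)\to0
$$
*in probability.*

*Proof.* Index the units by their positions in the layout. The regression within group $k$ then uses a nonrandom orthogonal projection $P$ of rank at most $m+n$, and it removes $\bar Y(k)+a_i(k)+b_j(k)$ exactly. Thus $\hat e=(I-P)e(k)$ on that group. By Lemma S1, the permuted array $e(k)$ has covariance at most $S^2(k)I$. Hence $E\|Pe(k)\|^2\le(m+n)S^2(k)=o(N)$, which proves the first claim.

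Theorem 1, applied to the outcomes $e_{ij}(k)^2$, shows that $N_k^{-1}\sum W_{ij}(k)e_{ij}(k)^2$ has mean $N^{-1}\sum e_{ij}(k)^2$ and variance $O(N^{-1})$. The second claim follows. $\square$

**Lemma S6.** *Fix a sequence of layouts. Suppose a statistic $T$ has the same continuous limiting distribution function $\Psi$ for all populations satisfying $H_{\rm F}$ and Condition 1. Then, under Condition 1 alone, the randomization $p$-value based on $T$ equals $1-\Psi(T)+o_{\rm p}(1)$.*

*Proof.* The randomization distribution is the sampling distribution for the population whose potential outcomes all equal $Y^{\rm obs}$. This population satisfies the fourth-moment bound with constant $J/\kappa$.

Its residual sum of squares after fitting rows and columns is at least $\sum_kN_ks^2(k)$, because the latter comes from a larger linear model. By Lemma S5, it therefore satisfies Condition 1 with constant $\kappa/(2J)$, with probability tending to one.

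Convergence to $\Psi$ holds along every sequence of such populations. It is therefore uniform over them, and it is uniform in the argument because $\Psi$ is continuous. $\square$

In the remaining proofs it suffices to work along subsequences. We may thus assume that $p_k$ and $S(k,l)$ converge, and that $V(\omega^G)$ converges in distribution to some $V_\infty$. Let $q$ be defined as $\hat q$, with weights $w_k=\lim p_k/S^2(k)$. For $x>0$ and positive semidefinite $V$, put
$$
t(x,V)=\operatorname{pr}[q\{\mathcal N(0,V)\}>x],\qquad T(x)=E\{t(x,V_\infty)\}.
$$
We use three properties of $t$.

- It is continuous, because $q\{\mathcal N(0,V)\}$ has no atom at $x>0$.
- It is unchanged when a multiple of $11^{\rm T}$ is added to $V$, provided the result is positive semidefinite.
- It is nondecreasing in $V$ in the positive semidefinite order. This is Anderson's (1955) inequality: adding independent noise to a centred normal vector cannot increase the probability of a symmetric convex set.

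By Theorem 2 and Lemma S5,
$$
\operatorname{pr}[\hat q\{N^{1/2}(\hat Y-\bar Y)\}>x]\to T(x)\qquad(x>0). \tag{S5}
$$
Under $H_{\rm N}$, the statistic in (S5) is $X^2$.

*Proof of Theorem 3.* (i) By the Cauchy–Schwarz inequality,
$$
\|\Delta(k)^{\rm T}\Delta(l)\|^2\le\|\Delta(k)^{\rm T}\Delta(k)\|\,\|\Delta(l)^{\rm T}\Delta(l)\|,
$$
so $|K^{kl}|^2\le C\rho\to0$. By Lemma S3, $V_\infty$ is the nonrandom matrix $\operatorname{diag}(w_k^{-1})-S$, where $S$ is the limit of the positive semidefinite matrix $\{S(k,l)\}$. Consequently
$$
T(x)\le t\{x,\operatorname{diag}(w_k^{-1})\}=\operatorname{pr}(\chi^2_{J-1}>x).
$$
Under $H_{\rm F}$, $S$ is a multiple of $11^{\rm T}$ and equality holds. The claims follow from (S5) and Lemma S6.

(ii) Pass to a subsequence on which $\rho\to\rho_0>0$. Take $Y_{ij}(k)=u_iv_j$, where $u$ and $v$ sum to zero and have entries $\pm1$, apart from one zero entry if the length is odd. Then $S^2(k)\to1$. Up to a factor tending to one, $V(\omega^G)$ has entries $n^{-1}g^{\rm T}K^{kl}g$ for a standard normal vector $g$.

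Let $V^\circ$ have entries $(p_kp_l)^{1/2}V(\omega^G)_{kl}$. Its mean tends to a projection of rank $J-1$, and $\liminf\sum_k\operatorname{var}(V^\circ_{kk})\ge2\rho_0$. Since $\sum_kp_kL_k=0$, the statistic $X^2$ has the same limit as $R=\sum_kp_kL_k^2$. Conditioning on $G$ gives
$$
E(R^2)=E(\operatorname{tr}V^\circ)^2+2E\|V^\circ\|^2\ge(J-1)^2+2(J-1)+4\rho_0+o(1).
$$
The variables $R$ are Gaussian polynomials of degree four with bounded second moments, so all their moments are bounded. The limit therefore has a larger second moment than $\chi^2_{J-1}$. $\square$

*Proof of Theorem 4.* Let $\chi$ and $\psi$ range over the $\pm1$-valued characters of the group, evaluated at rows and columns through their labels. Then
$$
\Delta_{rc}(k)=J^{-1}\sum_{\chi\ne1}\chi(k)\chi(r)\chi(c),\qquad f=\sum_\psi\hat f_\psi\,\psi .
$$
Every $\hat f_\psi$ equals $\pm J^{-1/2}$, because $f$ factorizes over pairs of coordinates and each factor has Fourier coefficients $\pm1/2$.

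Distinct characters give orthogonal vectors. Substitution in (1) therefore yields
$$
L_k=f(k)\sum_{\chi\ne1}\chi(k)g_\chi g'_\chi,
$$
with independent standard normal variables $g_\chi$ and $g'_\chi$. Since $S^2(k)\to1$, both $X^2$ and the treatment sum of squares converge in distribution to
$$
R_J=\sum_{\chi\ne1}(g_\chi g'_\chi)^2-\Big(\sum_{\chi\ne1}\hat f_\chi g_\chi g'_\chi\Big)^2 .
$$

For the randomization distribution, write
$$
Y^{\rm obs}_{ij}=\sum_\psi\hat f_\psi\,[u_i\psi\{\pi(i)\}]\,[v_j\psi\{\sigma(j)\}].
$$
As $\psi$ varies, the $J$ vectors in the first bracket are exactly orthogonal, with squared length $m$. Their means are $O_{\rm p}(m^{-1/2})$. The same holds for the second bracket, with $n$ in place of $m$. Double centring thus changes $Y^{\rm obs}$ by $o_{\rm p}(1)$ in mean square.

Apply Theorem 2 and Lemma S5 conditionally on $Y^{\rm obs}$. In probability, the randomization distributions of both statistics converge to the law of
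$$
R'_J=\sum_{\chi\ne1}\zeta_\chi^2,\qquad \zeta_\chi=J^{-1/2}\sum_\psi g_{\psi\chi}g'_{\psi\chi},
$$
again with independent standard normal variables. Both $R_J$ and $R'_J$ have continuous laws, and the distribution function of $R_J'$ is strictly increasing on $(0,\infty)$. Hence $\alpha_J$ exists and is the probability that $R_J$ exceeds the $1-\alpha$ quantile of $R'_J$.

The subtracted square in $R_J$ has mean less than one, and $\operatorname{var}\{(g_\chi g_\chi')^2\}=8$. The $\zeta_\chi^2$ are independent, with mean one, variance $2+6/J$, and bounded higher moments. By the central limit theorem,
$$
J^{-1/2}(R_J-J)\to\mathcal N(0,8),\qquad J^{-1/2}(R'_J-J)\to\mathcal N(0,2)
$$
in distribution. Therefore $\alpha_J\to1-\Phi(z_{1-\alpha}/2)$. $\square$

The last lemma is the key to Theorem 5.

**Lemma S7.** *Under Condition 1, for every $x>0$,*
$$
\operatorname{pr}^*(X_*^2\ge x)\ge T(x)+o_{\rm p}(1),
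$$
*with equality if there is no three-factor interaction. Whenever all $s^2(k)$ are positive,*
$$
E^*(X_*^2)=J-1,\qquad \operatorname{pr}^*(X^2_*\le x)\le Cx^{1/4}.
$$

*Proof.* The products $\xi_i\eta_j$ are orthonormal and the treatment groups are disjoint. Hence $Z^*$ has conditional covariance $\operatorname{diag}(\hat w_k^{-1})$, and $E^*(X_*^2)=J-1$. A polynomial $R$ of degree four in standard normal variables satisfies $\operatorname{pr}(|R|\le x)\le C(x/E|R|)^{1/4}$, with $C$ absolute (Carbery & Wright, 2001). This gives the last claim.

Define $Z^\circ$ as $Z^*$, with $e_{ij}(k)$ in place of $\hat e_{ij}$. By orthonormality and Lemma S5, $E^*\|Z^*-Z^\circ\|^2\to0$ in probability. Given the assignment and $\eta$, the vector $Z^\circ$ is normal with mean zero and covariances $\hat V_{kl}=n^{-1}\eta^{\rm T}\hat M^{kl}\eta$, where
$$
\hat M^{kl}_{jj'}=\frac1{mp_kp_l}\sum_ie_{ij}(k)e_{ij'}(l)\,D_{\pi(i)\sigma(j)}(k)\,D_{\pi(i)\sigma(j')}(l).
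$$
Average over $\pi$. Each column of the layout contains treatment $k$ in proportion $p_k$, so
$$
E(\hat M^{kl}_{jj'}\mid\sigma)=M^{kl}_{jj'}K^{kl}_{\sigma(j)\sigma(j')}+M^{kl}_{jj'}. \tag{S6}
$$

Let $O^{kl}$ be the difference between $\hat M^{kl}$ and this conditional mean. By Lemma S2,
$$
E\{(O^{kl}_{jj'})^2\}\le Cm^{-2}\sum_ie_{ij}(k)^2e_{ij'}(l)^2 .
$$
Together with (S1), this gives
$$
E(n^{-1}\eta^{\rm T}O^{kl}\eta)^2\le E\Big\{n^{-1}\sum_j(O^{kl}_{jj})^2+2n^{-2}\|O^{kl}\|^2\Big\}\le C/m .
$$
It follows from (S6) that $\hat V-V(\omega^*)-U\to0$ in mean square, where
$$
U_{kl}=\frac1N\sum_i\Big\{\sum_j\eta_je_{ij}(k)\Big\}\Big\{\sum_j\eta_je_{ij}(l)\Big\}.
$$
The matrix $U$ is positive semidefinite, and all three matrices are tight. The properties of $t$ and Lemma S4 now yield
$$
\begin{aligned}
\operatorname{pr}^*\{q(Z^\circ)>x\}&=E^*[t\{x,V(\omega^*)+U\}]+o_{\rm p}(1)\\
&\ge E^*[t\{x,V(\omega^*)\}]+o_{\rm p}(1)=T(x)+o_{\rm p}(1).
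\end{aligned}
$$
If there is no three-factor interaction, $U$ is a multiple of $11^{\rm T}$ and the inequality is an equality. Finally, $X_*^2-q(Z^\circ)\to0$ in probability by Lemma S5, and $T$ is continuous. $\square$

*Proof of Theorem 5.* The finite-sample claim holds because $B$ is a function of the observed outcomes and the assignment.

Suppose first that there is no three-factor interaction. By Lemma S7, $\operatorname{pr}^*(X_*^2\ge x)\to T(x)$ in probability for every $x>0$, and $T(0+)=1$. The limit is continuous, so this convergence and that in (S5) are uniform in $x$. Hence
$$
1-B=T(X^2)+o_{\rm p}(1)=T_N(X^2)+o_{\rm p}(1).
$$
Under $H_{\rm N}$, it follows that $B$ is asymptotically uniform on $(0,1)$.

In particular, $B$ is asymptotically uniform for every population satisfying $H_{\rm F}$ and Condition 1. Lemma S6 then gives $P_B=1-B+o_{\rm p}(1)$ for all populations satisfying Condition 1. This proves that assertion and part (ii).

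For (i), fix $\alpha'\in(\alpha,1)$ and $\epsilon>0$. We claim that there is $x>0$ such that
$$
T(x)\le\alpha'+\epsilon,\qquad \operatorname{pr}\{\operatorname{pr}^*(X_*^2\ge x)>\alpha'\}\to1. \tag{S7}
$$
If $T(0+)>\alpha'+\epsilon$, choose $x$ with $T(x)=\alpha'+\epsilon$ and use the first inequality of Lemma S7. Otherwise, choose $x$ with $Cx^{1/4}<1-\alpha'$ and use the last.

On the event in (S7), $1-B\le\alpha'$ implies $X^2>x$. By (S5),
$$
\limsup\operatorname{pr}(P_B\le\alpha)\le\limsup\operatorname{pr}(1-B\le\alpha')\le\alpha'+\epsilon .
$$
Let $\epsilon\downarrow0$ and $\alpha'\downarrow\alpha$.

For (iii), Theorem 1 and Lemma S5 give $X^2\to\infty$ in probability. By Markov's inequality and Lemma S7, $1-B\le(J-1)/X^2$ with probability tending to one. Thus $P_B\to0$ in probability. $\square$

*Proof of Corollary 1.* Replace $\hat q(z)$ by $\max_{k<l}(z_k-z_l)^2/\hat d_{kl}^{\,2}$, and replace $q$ likewise. The new $q$ is the square of a seminorm vanishing exactly on constant vectors, so the three properties of $t$ still hold. With probability tending to one, the new $\hat q$ is bounded above and below by constant multiples of the old one.

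Hence (S5), the two inequalities of Lemma S7, and (S7) remain valid. Take $\alpha'=\alpha$ in (S7). Then $(c^*)^2\ge x$ with probability tending to one, so the limiting probability of noncoverage is at most $T(x)\le\alpha+\epsilon$. Let $\epsilon\downarrow0$. $\square$
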